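\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\N{\mathcal{N}}
\def\one{\mathbf{1}}

\begin{document}
\title[Maurer's conjecture on return times]{Maurer's conjecture on return times: sharp mixing rates and a universal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cut the output of a stationary source into blocks of length $n$ and let $R_n$ be the return time of the first block. Maurer's conjecture, as corrected by Coron and Naccache, says that $\EE\log R_n=H_n-\gamma+o(1)$, where $H_n$ is the block entropy and $\gamma$ is Euler's constant. It was known for $\psi$-mixing sources. We prove it for $\alpha$-mixing sources with $\alpha(g)=o(1/g)$ and show that it can fail when $\alpha(g)=O(1/g)$. If a set of lengths of density zero is discarded, the critical exponent drops from $1$ to $1/2$.

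We also give two results without mixing rates. The upper bound in the conjecture holds for every ergodic source of positive entropy. Among those with finite excess entropy, the conjecture holds exactly for the totally ergodic ones.
\end{abstract}
\maketitle

\section{Introduction}

The time that a source needs to repeat a long block reveals its entropy $h$. By the theorem of Ornstein and Weiss \cite{ow}, this time is $e^{nh+o(n)}$ for a typical block of length $n$. Maurer \cite{mau} built his universal test for random bit generators on this principle. The output is cut into non-overlapping blocks, and one averages the logarithm of the distance $R_n$ between successive copies of a block. The statistic is now part of the NIST recommendations on randomness and entropy sources; see \cite{kgk} for an account.

To calibrate the test one needs $\EE\log R_n$ up to $o(1)$. Maurer found $\EE\log R_n=nh-\gamma+o(1)$ for memoryless sources and conjectured the same for stationary ergodic ones. Coron and Naccache \cite{cn} saw that, in the presence of memory, $nh$ must be replaced by the entropy $H_n$ of a block. The conjecture then reads
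\begin{equation}\label{eq:M}
\EE\log R_n=H_n-\gamma+o(1).
\end{equation}
Markov chains were studied in \cite{cn,ck,weg}. Abadi and Galves \cite{ag} proved \eqref{eq:M} for $\psi$-mixing sources. Kim \cite{kim} obtained the analogue for overlapping blocks for some classes of mixing processes, with an exponential speed under exponential $\phi$-mixing.

Formula \eqref{eq:M} asks for more than an exponential limit law for $R_n$. An event of probability $1/n$ on which the block is repeated at once leaves the limit law unchanged, but it changes $\EE\log R_n$ by a constant. In \cite{ag,kim} such events are controlled through precise error terms in the exponential approximation. We estimate them directly, after summing over all blocks, and obtain the following.\\
a) The conjecture holds under Rosenblatt's strong mixing condition with rate $o(1/g)$, and this rate cannot be relaxed to $O(1/g)$.\\
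b) There is a second threshold. With rate $O(g^{-\theta})$, $\theta>1/2$, the conjecture holds for almost all lengths $n$. With rate $O(g^{-1/2})$ it can fail for all large $n$.\\
c) The inequality $\le$ in \eqref{eq:M} holds for every ergodic source of positive entropy. Thus, asymptotically and in the mean, $\log R_n+\gamma$ never overestimates the block entropy.\\
d) When the past carries finite information about the future, \eqref{eq:M} is equivalent to total ergodicity. This contains the $\psi$-mixing case.

The proofs rest on two estimates. The first says that blocks do not come back later than an exponential variable would. For overlapping blocks this is the law of series of Downarowicz and Lacroix \cite{dl}. We keep their splitting of a block into a long prefix and a short suffix. A concentration inequality replaces their analysis of future return times, and it works for any way of sampling the blocks.

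The second estimate says that blocks seldom come back early. The coefficient $\alpha$ only controls the intersection of one past event with one future event, whereas a repetition is a union of exponentially many such intersections. We bridge the gap with min-wise hashing, a device introduced by Broder \cite{bro} to compare documents.

\section{Statement of the results}

Throughout, a \emph{source} is a stationary ergodic process $(X_i)_{i\in\ZZ}$ on a finite alphabet $\A$, with entropy $h>0$. We denote its law by $\mu$ and the shift by $T$. Logarithms are natural and $\log^-z=\max(0,-\log z)$. We write $X_i^j=X_i\ldots X_j$. A word $v$ of length $k$ \emph{occurs at} $i$ if $X_{i+1}^{i+k}=v$, and $\mu(v)$ is the probability of this event. Sums over words are restricted to words of positive probability whenever $\mu(v)$ appears in a denominator. The block entropy is $H_n=-\EE\log\mu(X_1^n)$.

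The strong mixing coefficient is
\[
\alpha(g)=\sup\{|\mu(E\cap F)-\mu(E)\mu(F)|\colon E\in\sigma(X_{-\infty}^0),\ F\in\sigma(X_g^\infty)\},
\]
and the source is $\alpha$-mixing if $\alpha(g)\to0$. We let $\beta(g)\ge\alpha(g)$ be the total variation distance between the law of $(X_{-\infty}^0,X_g^\infty)$ and the product of its two marginals.

We treat overlapping and non-overlapping blocks together. For each $n$ choose a \emph{step} $s=s_n\in\{1,\ldots,n\}$, and set
\[
Y_j=X_{js+1}^{js+n},\qquad R_n=\inf\{j\ge1\colon Y_j=Y_0\}.
\]
Maurer's return time corresponds to $s=n$, and that of Ornstein and Weiss to $s=1$. The normalized return time and the defect in \eqref{eq:M} are
\[
Z_n=\mu(Y_0)R_n,\qquad D_n=H_n-\gamma-\EE\log R_n=-\gamma-\EE\log Z_n.
\]

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item[(i)] If $\alpha(g)=o(1/g)$, then $D_n\to0$ for every choice of steps.
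\item[(ii)] Let $s=n$. If $\alpha(g)=O(g^{-\theta})$ with $1/2<\theta<1$, then $D_n\to0$ as $n\to\infty$ outside a set which has at most $N^{2-2\theta+o(1)}$ elements in $[1,N]$.
\item[(iii)] There is a binary source with $\beta(g)=O(1/g)$ such that $\limsup D_n>0$ for $s=n$, and $\liminf D_n>0$ for $s=1$.
\item[(iv)] There is a binary source with $\beta(g)=O(g^{-1/2})$ such that $\liminf D_n>0$ for $s=n$.
\end{enumerate}
\end{theorem}

Since $\alpha$ is non-increasing, (i) covers all summable rates. Statements (ii) and (iv) identify the second critical exponent; we do not decide the borderline rates $o(g^{-1/2})$. By (iii), there is no second threshold for $s=1$.

The next theorem explains why the defect is positive in both counterexamples, and gives an exact criterion for \eqref{eq:M}.

\begin{theorem}\label{thm:univ}
For every source and every choice of steps,
\[
\EE\log R_n\le H_n-\gamma+o(1).
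\]
Moreover, let $\N$ be an infinite set of lengths. Then $D_n\to0$ along $\N$ if and only if
\begin{itemize}
\item the family $(\log^-Z_n)_{n\in\N}$ is uniformly integrable, and
\item $Z_n$ converges along $\N$ to the exponential law of mean one.
\end{itemize}
For an $\alpha$-mixing source, whatever the rate, the first condition implies the second.
\end{theorem}

Positive entropy cannot be omitted: a constant sequence has $D_n=-\gamma$.

The number $H_n-nh$ is the mutual information between $X_{-\infty}^0$ and $X_1^n$. It increases to the \emph{excess entropy} $\I\in[0,\infty]$, the mutual information between $X_{-\infty}^0$ and $X_1^\infty$. A source is \emph{totally ergodic} if $T^p$ is ergodic for all $p\ge1$.

\begin{theorem}\label{thm:excess}
If the source is totally ergodic and $\I<\infty$, then $D_n\to0$ for every choice of steps. Conversely, any source such that $D_n\to0$ for $s=n$ is totally ergodic.
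\end{theorem}

\begin{example}
A $\psi$-mixing source has $\I\le g\log|\A|+\log(1+\psi(g))$, which is finite for large $g$. A function of an irreducible aperiodic Markov chain with $r$ states has $\I\le\log r$. Both are totally ergodic, so Theorem~\ref{thm:excess} applies when $h>0$.
\end{example}

\begin{corollary}
Let $s=n$. Suppose that $\alpha(g)=O(g^{-\theta})$ for some $\theta>1/2$, or that the source is totally ergodic with $\I<\infty$. Then Maurer's original formula $\EE\log R_n=nh-\gamma+o(1)$ holds if and only if the source is memoryless.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:excess}, $\EE\log R_n-nh+\gamma$ tends to $\I$ along a set of density one, and along all integers if $\I=0$. Finally, $\I=0$ means that past and future are independent.
\end{proof}

\section{Blocks do not come back too late}

In this section we prove Theorem~\ref{thm:univ}. For $w\in\A^n$ let $\tau_w=\inf\{j\ge1\colon Y_j=w\}$. By stationarity $\mu(\tau_w=j)=\mu(Y_0=w,\,R_n\ge j)$. Summing over $j$, we get the classical relation between hitting and return times (see \cite{hlv}):
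\begin{equation}\label{eq:kac}
\mu(\tau_w\le j)=\EE[\min(R_n,j);\,Y_0=w].
\end{equation}
In particular $\EE Z_n\le1$. Set
\[
F_n(t)=\sum_{w\in\A^n}\mu(w)\,\mu\bigl(\tau_w\le t/\mu(w)\bigr),\qquad M_n=\max_{w\in\A^n}\mu(w).
\]
We have $M_n\to0$ by the Shannon--McMillan--Breiman theorem, and \eqref{eq:kac} gives
\begin{equation}\label{eq:FZ}
|F_n(t)-\EE\min(Z_n,t)|\le M_n.
\end{equation}

\begin{proposition}\label{pro:late}
For every source, every choice of steps and every $t>0$,
\[
\limsup_{n\to\infty}F_n(t)\le1-e^{-t}.
\]
\end{proposition}

For $s=1$ this follows from \cite{dl}. As in that paper, we fix $m$ and write $Y_j=b_ja_j$, where the prefix $b_j$ has length $n-m$ and the suffix $a_j$ has length $m$. Put $p_b(a)=\mu(ba)/\mu(b)$. Let $u_1=a_0,u_2,u_3,\ldots$ be the suffixes $a_j$ at the successive indices $j\ge0$ such that $b_j=b_0$.

\begin{lemma}\label{lem:iid}
Fix $m$ and $K$. As $n\to\infty$, the total variation distance between the law of $(b_0,u_1,\ldots,u_K)$ and the law $\mu(b)p_b(u_1)\cdots p_b(u_K)$ tends to zero.
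\end{lemma}

\begin{proof}
The first return map of $T^s$ to each set $\{b_0=b\}$ is invertible and preserves $\mu$. Hence each $u_k$ has law $p_b$ given $b_0=b$. Moreover $(b_0,(u_1,\ldots,u_{k-1}),u_k)$ is distributed as $(b_0,v,a_0)$, where $v$ lists the suffixes at the last $k-1$ indices $j<0$ with $b_j=b_0$. The relative entropy between the two laws in the statement is therefore the sum over $k\le K$ of
\begin{equation}\label{eq:ent}
H(a_0\mid b_0)-H(a_0\mid b_0,v).
\end{equation}
The first term equals $H_n-H_{n-m}$, which tends to $mh$.

Let $\G=\sigma(X_{-\infty}^{n-m})$ and $n>2m$. Unless $b_0$ has a period smaller than $m$, every $j<0$ with $b_j=b_0$ satisfies $|j|s\ge m$, and then $v$ is determined by $\G$. At most $|\A|^m$ prefixes have such a period. Thus
\[
H(v\mid\G)\le|\A|^mM_{n-m}\,Km\log|\A|\to0.
\]
Since $H(a_0\mid b_0,v)\ge H(a_0\mid\G)-H(v\mid\G)$ and $H(a_0\mid\G)=mh$, the difference \eqref{eq:ent} tends to zero. Pinsker's inequality ends the proof.
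\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:late}]
Fix $\epsilon\in(0,1)$. We sort the suffixes by their conditional probability. Let
\[
q_i=e^{-mh/2}(1+\epsilon)^{-i},\qquad r=\Bigl\lceil\frac{3mh}{2\log(1+\epsilon)}\Bigr\rceil,\qquad K=\Bigl\lceil\frac1{\epsilon q_r}\Bigr\rceil,
\]
and $C_{b,i}=\{a\colon q_i<p_b(a)\le q_{i-1}\}$ for $1\le i\le r$. Note that $q_r\le e^{-2mh}$, that $r=O(m)$, and that $K$ and $1/q_r$ are $O(e^{2mh})$.

By martingale convergence, $p_{b_0}(a_0)$ converges in law to $\mu(X_1^m\mid X_{-\infty}^0)$ as $n\to\infty$. By the ergodic theorem, $-\frac1m\log\mu(X_1^m\mid X_{-\infty}^0)\to h$ almost surely. Hence, for all large $m$,
\begin{equation}\label{eq:typ}
\limsup_{n\to\infty}\mu\Bigl(a_0\notin\bigcup_{i=1}^rC_{b_0,i}\Bigr)\le\epsilon.
\end{equation}

Call a sequence $(u_1,\ldots,u_K)$ \emph{regular for $b$} if, for all $1\le i\le r$ and all $k\le1/(\epsilon q_i)$,
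\begin{equation}\label{eq:reg}
p_b(C_{b,i}\cap\{u_1,\ldots,u_k\})\le p_b(C_{b,i})\bigl(1-(1-q_{i-1})^k\bigr)+\epsilon/r.
\end{equation}
We use McDiarmid's inequality \cite{mcd}: a function of $k$ independent variables, which changes by at most $c$ when one of them is changed, exceeds its mean by $y$ with probability at most $\exp(-2y^2/(kc^2))$. Suppose that the $u_j$ are independent with law $p_b$. The left side of \eqref{eq:reg} is such a function with $c=2q_i$, and its mean is at most the first term on the right. So the sequence fails to be regular with probability at most
\[
\eta_m=rK\exp\bigl(-\epsilon^3e^{mh/2}/(2r^2)\bigr),
\]
and $\eta_m/q_r\to0$ as $m\to\infty$.

Returning to the source, call an index $j$ \emph{bad} if $(u_1,\ldots,u_K)\circ T^{js}$ is not regular for $b_j$. Lemma~\ref{lem:iid} gives $\limsup_n\mu(0\text{ is bad})\le\eta_m$. Let $E_b$ be the event that some index $1\le j\le t/(\mu(b)q_r)$ with $b_j=b$ is bad. By a union bound,
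\begin{equation}\label{eq:bad}
\limsup_{n\to\infty}\sum_b\mu(b)\mu(E_b)\le t\eta_m/q_r.
\end{equation}

Let $N_{b,i}$ count the indices $1\le j\le t/(\mu(b)q_i)$ with $b_j=b$. If $a\in C_{b,i}$ and $\tau_{ba}\le t/\mu(ba)$, then $a$ is the suffix at one of these indices. Therefore, outside $E_b$,
\begin{equation}\label{eq:class}
\sum_{a\in C_{b,i}}p_b(a)\one_{\{\tau_{ba}\le t/\mu(ba)\}}
\le p_b(C_{b,i})\bigl(1-(1-q_{i-1})^{N_{b,i}}+\epsilon\bigr)+\epsilon/r.
\end{equation}
Indeed, this is trivial if $N_{b,i}=0$. If $1\le N_{b,i}\le1/(\epsilon q_i)$ it follows from \eqref{eq:reg} at the first of these indices. For larger $N_{b,i}$ it holds because $(1-q_{i-1})^{N_{b,i}}\le e^{-1/\epsilon}\le\epsilon$. No independence between $N_{b,i}$ and the suffixes is needed, since \eqref{eq:reg} holds for all $k$ at once.

We have $\EE N_{b,i}\le t/q_i$. For large $m$, Jensen's inequality gives
\[
\EE(1-q_{i-1})^{N_{b,i}}\ge(1-q_{i-1})^{t/q_i}\ge e^{-(1+2\epsilon)t}.
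\]
Sum \eqref{eq:class} over $i$, take expectations and average over $b$. Together with \eqref{eq:typ} and \eqref{eq:bad}, this yields
\[
\limsup_{n\to\infty}F_n(t)\le1-e^{-(1+2\epsilon)t}+3\epsilon+t\eta_m/q_r.
\]
Let $m\to\infty$ and then $\epsilon\to0$.
\end{proof}

The opposite inequality uses mixing. Its proof is the block argument of Galves and Schmitt \cite{gs}; Abadi and Saussol \cite{as} showed that this argument needs no rate.

\begin{lemma}\label{lem:exp}
Suppose that the source is $\alpha$-mixing and that $\sup_{n\in\N}\mu(Z_n\le x)\to0$ as $x\to0$. Then $F_n(t)\to1-e^{-t}$ along $\N$ for all $t>0$.
\end{lemma}

\begin{proof}
Fix an integer $k\ge1$ and take $n$ large. The words $w\in\A^n$ with $\mu(w)\le n^{-2}$ have total mass $1-o(1)$. For such a word set
\[
\ell=\lfloor t/(k\mu(w))\rfloor>2n,\qquad \delta_w=\mu(Z_n\le t/k\mid Y_0=w).
\]
By \eqref{eq:kac},
\[
\mu(\tau_w\le\ell-2n)\ge(\ell-2n)\mu(w)(1-\delta_w)\ge(t/k-3/n)(1-\delta_w).
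\]
Split the indices $1,\ldots,k\ell$ into $k$ consecutive groups of size $\ell$ and drop the last $2n$ indices of each. The remaining groups depend on coordinates at mutual distance at least $n$. Hence
\[
\begin{split}
\mu(\tau_w>t/\mu(w))&\le\mu(\tau_w>\ell-2n)^k+k\alpha(n)\\
&\le e^{-t}+t\delta_w+3k/n+k\alpha(n).
\end{split}
\]
Averaging over $w$ gives $1-F_n(t)\le e^{-t}+t\mu(Z_n\le t/k)+o(1)$. Let $n\to\infty$ along $\N$, then $k\to\infty$, and use Proposition~\ref{pro:late}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Since $\EE Z_n\le1$, the sequence $Z_n$ is tight and $\log^+Z_n$ is uniformly integrable. Consider a subsequence along which $Z_n$ converges in law to some $Z\ge0$. Along it, $\EE\log^+Z_n\to\EE\log^+Z<\infty$, and Fatou's lemma gives $\limsup\EE\log Z_n\le\EE\log Z$. For $z>0$,
\[
\log z=\int_0^\infty\bigl(\min(z,t)-\min(1,t)\bigr)\frac{dt}{t^2},
\]
and the integrand has constant sign. Suppose that $\EE\log Z>-\infty$. We apply this identity to $Z$ and to an exponential variable of mean one, whose logarithm has mean $-\gamma$. We get
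\begin{equation}\label{eq:log}
\EE\log Z+\gamma=\int_0^\infty\bigl(\EE\min(Z,t)-(1-e^{-t})\bigr)\frac{dt}{t^2}.
\end{equation}
The integrand is non-positive by \eqref{eq:FZ} and Proposition~\ref{pro:late}. So $\EE\log Z\le-\gamma$ in all cases, which proves that $\liminf D_n\ge0$.

Suppose now that $D_n\to0$ along $\N$. Any limit $Z$ along a subsequence of $\N$ has $\EE\log Z=-\gamma$. The continuous integrand in \eqref{eq:log} then vanishes, so $Z$ is exponential with mean one. Furthermore, the non-negative variables $\log^-Z_n$ converge in law to $\log^-Z$, and their means converge to $\EE\log^-Z<\infty$. Hence they are uniformly integrable. The converse implication is immediate.

Finally, uniform integrability of $\log^-Z_n$ implies the condition on $Z_n$ in Lemma~\ref{lem:exp}. For an $\alpha$-mixing source, every limit $Z$ then satisfies $\EE\min(Z,t)=1-e^{-t}$ for all $t$, and is exponential.
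\end{proof}

\section{Blocks do not come back too early}

By Theorem~\ref{thm:univ}, what remains is to control small values of $Z_n$. Let
\[
m_k=\max_{v\in\A^k}\mu(v\text{ occurs at some }i\in[0,k)).
\]

\begin{proposition}\label{pro:early}
Let $n\ge16$ and $k=\lfloor n/8\rfloor$. For every step $s$, every integer $G\ge n$ and every $x>0$,
\begin{align}
\mu(sR_n<4n)&\le400\,(m_k+\alpha(k)),\label{eq:short}\\
\mu(sR_n\ge4G,\ Z_n\le x)&\le6x+24\sum_{i\ge0}\alpha(2^iG).\label{eq:long}
\end{align}
\end{proposition}

The point is that the mixing coefficients are multiplied neither by a number of words nor by a length of time. This comes from the following lemma.

\begin{lemma}\label{lem:hash}
Let $U(v)$ and $V(v)$ be non-negative integer random variables, indexed by a finite set. Assume that $\sum_vU(v)\le S$ and $\sum_vV(v)\le S$ for some integer $S\ge1$. Assume also that, for some $j$, $U$ is a function of $X_{-\infty}^j$ and $V$ is a function of $X_{j+g}^\infty$. Then
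\[
\EE\sum_v\min(U(v),V(v))\le2\sum_v\EE[U(v)]\,\mu(V(v)\ge1)+8S\alpha(g).
\]
\end{lemma}

\begin{proof}
Form the set $\{(v,l)\colon1\le l\le U(v)\}$ and complete it to a set $\bar U$ of cardinality $S$ with the first elements of a fixed list of $S$ dummy symbols. Define $\bar V$ in the same way, with a disjoint list. Then $|\bar U\cap\bar V|=\sum_v\min(U(v),V(v))$, and the ratio $J(U,V)=|\bar U\cap\bar V|/|\bar U\cup\bar V|$ satisfies
\begin{equation}\label{eq:J}
SJ(U,V)\le\sum_v\min(U(v),V(v))\le2SJ(U,V).
\end{equation}

Following \cite{bro}, put a uniformly random order on the finite set of all possible elements. Two given sets $\bar U$ and $\bar V$ have the same first element with probability $J(U,V)$. Also give each element an independent fair sign, and let $\varphi(\bar U)$ be the sign of the first element of $\bar U$. The average of $\varphi(\bar U)\varphi(\bar V)$ over orders and signs is $J(U,V)$.

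When the order and the signs are fixed, $\varphi(\bar U)$ and $\varphi(\bar V)$ are $\pm1$-valued functions of $X_{-\infty}^j$ and $X_{j+g}^\infty$ respectively. Their covariance is at most $4\alpha(g)$. Averaging, we obtain
\[
\EE J(U,V)\le\EE J(U,V')+4\alpha(g),
\]
where $V'$ is a copy of $V$ independent of $U$. We conclude with \eqref{eq:J} and the bound $\min(U(v),V'(v))\le U(v)\one_{\{V'(v)\ge1\}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:early}]
Suppose that $d=sR_n<4n$, and note that $4n\le48k$. We have $X_{i+d}=X_i$ for $1\le i\le n$. Let $d'$ be the least multiple of $d$ with $d'\ge3k$. Then $d'<48k$ and $d'-d<3k$, so $X_{i+d'}=X_i$ for $1\le i\le2k$.

For $v\in\A^k$, let $U(v)$ and $V(v)$ count the occurrences of $v$ at positions in $[0,k)$ and in $[3k,49k)$. We have just shown that $\sum_v\min(U(v),V(v))=k$ when $sR_n<4n$. Lemma~\ref{lem:hash} with $S=46k$ and $g=k$ gives
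\[
k\,\mu(sR_n<4n)\le2k\cdot46m_k+8\cdot46k\,\alpha(k),
\]
and \eqref{eq:short} follows.

For \eqref{eq:long}, let $t_0=\lfloor2G/s\rfloor$. If $sR_n\ge4G$, then $2t\le R_n<4t$ for some $t=2^it_0$, $i\ge0$. Fix such a $t$ and let $W_t=\{w\in\A^n\colon\mu(w)\le x/(2t)\}$. For $w\in W_t$, let $U(w)$ and $V(w)$ count the indices $j$ with $Y_j=w$ in $[1,t]$ and in $[2t+1,5t]$. Since $t_0s\ge2G-s$ and $s\le n\le G$, they depend on coordinates at distance at least
\[
(t+1)s-n\ge2^{i+1}G-(2^i-1)s-n\ge2^iG.
\]

Consider the indices $j\in[1,t]$ such that $Y_j\in W_t$ and $2t\le R_n\circ T^{js}<4t$. They carry distinct words, since otherwise one of them would have a return time smaller than $t$. Each of these words has $V(w)\ge1$. So the number of such indices is at most $\sum_w\min(U(w),V(w))$. By stationarity and Lemma~\ref{lem:hash} with $S=3t$,
\[
\mu(2t\le R_n<4t,\ Z_n\le x)\le6t\sum_{w\in W_t}\mu(w)^2+24\,\alpha(2^iG).
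\]
For a fixed $w$, the numbers $t\mu(w)$ with $t=2^it_0$ and $w\in W_t$ add up to at most $x$. Summing over $i$ proves \eqref{eq:long}.
\end{proof}

To use \eqref{eq:short} we need a rate for $m_k$. Abadi and Saussol \cite{as} proved that $m_k\to0$ for every ergodic process of positive entropy. Under mixing, this convergence improves itself.

\begin{lemma}\label{lem:mk}
For $0<\theta\le1$ we have $\limsup k^\theta m_k\le128\limsup k^\theta\alpha(k)$.
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let $l\ge4$ and $k=\lfloor l/4\rfloor$, so that $4k\le l\le8k$. If a word of length $l$ occurs at a position in $[0,k)$, then so does the word formed by its first $k$ letters. Also, the word formed by its letters $3k+1,\ldots,4k$ occurs at a position in $[3k,4k)$. These two events hold together with probability at most $m_k^2+\alpha(k)$. Hence $m_l\le8(m_k^2+\alpha(k))$. As $m_k\to0$, we get for large $l$
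\[
l^\theta m_l\le\tfrac12k^\theta m_k+64k^\theta\alpha(k).
\]
By induction $l^\theta m_l$ is bounded, and we take upper limits.
\end{proof}

\section{Proof of the main theorem}

Each variable $\log^-Z_n$ is bounded. So uniform integrability along $\N$ means that
\begin{equation}\label{eq:ui}
\EE(\log^-Z_n-L)^+=\int_L^\infty\mu(Z_n<e^{-y})\,dy
\end{equation}
tends to zero when we take the upper limit along $\N$ and then let $L\to\infty$. Since $\mu(Z_n<e^{-y})\le|\A|^ne^{-y}$, the range $y\ge2n\log|\A|$ contributes at most $|\A|^{-n}$. Proposition~\ref{pro:early} with $G=n$ gives
\begin{equation}\label{eq:eps}
\mu(Z_n\le x)\le6x+\epsilon_n\qquad(x>0),
\end{equation}
where $\epsilon_n$ does not depend on $x$. By Lemma~\ref{lem:mk}, $\epsilon_n=o(1/n)$ in case (i) and $\epsilon_n=O(n^{-\theta})$ in case (ii).

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
By \eqref{eq:eps}, the integral \eqref{eq:ui} is at most
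\[
6e^{-L}+2n\epsilon_n\log|\A|+|\A|^{-n}=6e^{-L}+o(1).
\]
Theorem~\ref{thm:univ} applies.
\end{proof}

The gain in (ii) comes from arithmetic: when $s=n$, a repetition at distance $d$ is only seen by the lengths $n$ which divide $d$.

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
Let $N$ be a large power of two and $N\le n<2N$. Implied constants depend only on the source and on $\theta$. Set
\[
\rho_n=\EE\Bigl[\Bigl(\log\frac1{\mu(Y_0)}-33\log N\Bigr)^+;\ R_n<4N\Bigr].
\]
In \eqref{eq:ui} we use \eqref{eq:eps} for $y\le33\log N$. For larger $y$, the event $R_n<4N$ contributes at most $\rho_n$, and on its complement we use \eqref{eq:long} with $G=Nn$. This gives
\begin{equation}\label{eq:rho}
\begin{split}
\EE(\log^-Z_n-L)^+&\le6e^{-L}+33\epsilon_n\log N+O(N^{1-2\theta})+|\A|^{-n}+\rho_n\\
&=6e^{-L}+\rho_n+o(1).
\end{split}
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
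\sum_{N\le n<2N}\rho_n\le N^{2-2\theta+o(1)}.
\end{equation}
Then at most $N^{2-2\theta+o(1)}$ lengths in $[N,2N)$ have $\rho_n>1/\log N$. Along the other lengths, \eqref{eq:rho} and Theorem~\ref{thm:univ} show that $D_n\to0$, which is the statement.

To prove the claim we first bound the information of a block by the periods of its subwords. Let $k=N/4$. For $v\in\A^k$ let $\pi(v)\in[1,k]$ be its least period, and call $v$ \emph{light} if $\mu(v)\le N^{-4}$. For light words put $c(v)=\pi(v)$ and $Q(v)=(2|\A|)^{-\pi(v)}$. For the others put $c(v)=0$ and $Q(v)=N^{-4}$. At most $|\A|^p$ words have period $p$, and at most $N^4$ words are not light, so $\sum_vQ(v)\le2$.

Cover $[1,n]$ by eight subintervals of length $k$. Let $v_1,\ldots,v_8$ be the corresponding subwords of $Y_0$, and $\widehat Q=\prod_iQ(v_i)$. These subwords determine $Y_0$, hence $\EE[\widehat Q/\mu(Y_0)]\le2^8$. From $\log z\le z$ we get
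\[
\log\frac1{\mu(Y_0)}-33\log N\le\frac{\widehat Q}{N\mu(Y_0)}+\log(2|\A|)\sum_{i=1}^8c(v_i).
\]
Set $\kappa(d)=\EE[c(X_1^k);\,X_{d+1}^{d+k}=X_1^k]$. If $R_n=j$ then each $v_i$ is repeated at distance $jn$, so
\[
\rho_n\le\frac{2^8}N+8\log(2|\A|)\sum_{1\le j<4N}\kappa(jn).
\]
An integer $d<8N^2$ has at most $N^{o(1)}$ divisors, uniformly in $d$. Therefore
\begin{equation}\label{eq:div}
\sum_{N\le n<2N}\rho_n\le2^8+N^{o(1)}\sum_{N\le d<8N^2}\kappa(d).
\end{equation}

Let $\ell\in[N,4N^2]$ be a power of two. For light $v$, let $U(v)$ and $V(v)$ count the occurrences of $v$ at positions in $[0,\ell/2)$ and in $[\ell,3\ell)$. Two occurrences of $v$ are at least $\pi(v)$ apart, so both counts are at most $3\ell/\pi(v)$. By stationarity,
\[
\frac\ell2\sum_{\ell\le d<2\ell}\kappa(d)\le\EE\sum_{v\text{ light}}\pi(v)U(v)V(v)\le3\ell\,\EE\sum_{v\text{ light}}\min(U(v),V(v)).
\]
We apply Lemma~\ref{lem:hash} with $S=2\ell$ and $g=\ell/4$. As $\mu(V(v)\ge1)\le2\ell N^{-4}$,
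\[
\sum_{\ell\le d<2\ell}\kappa(d)\le6\bigl(2\ell^2N^{-4}+16\ell\,\alpha(\ell/4)\bigr)=O(\ell^{1-\theta}).
\]
The sum over $\ell$ is $O(N^{2-2\theta})$. With \eqref{eq:div} this proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii) and (iv)]
We print random periodic patterns over a sequence of fair bits. For $k\ge1$ let $p_k=2^k$. Take $\ell_k=8p_k$ for (iii) and $\ell_k=8p_k^2$ for (iv).

To each pair $(k,i)$ with $i\in\ZZ$ we attach a \emph{stamp} of level $k$, which occupies the interval $[i+1,i+\ell_k]$. It carries a uniformly chosen binary word of length $p_k$, repeated periodically, and it is \emph{active} with probability $1/(p_k\ell_k)$. All these choices are independent. The expected number of active stamps over a site is $\sum_k1/p_k<\infty$. Let $X_j$ be the letter at site $j$ of the active stamp over $j$ for which $(k,i)$ is lexicographically largest. If there is none, let $X_j$ be an independent fair bit. The process is stationary.

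Delete the stamps which meet both $(-\infty,0]$ and $[g,\infty)$. The restrictions of the resulting process to these two half-lines are independent. This process equals $X$ unless a deleted stamp is active. Comparing the joint laws and the two marginals, we obtain
\[
\beta(g)\le3\sum_{k\colon\ell_k>g}\frac1{p_k}.
\]
This is $O(1/g)$ in case (iii) and $O(g^{-1/2})$ in case (iv). In particular the process is ergodic and has a trivial tail. As $X_0$ is a fair bit, it is not tail measurable, so $h>0$.

Fix a large $k$ and write $p=p_k$, $\ell=\ell_k$. Consider the stamps of level at least $k$ which meet $[1,\ell/2]$. The expected number of active ones is at most $3/p$. Let $E$ be the event that exactly one of them is active, and that this one has level $k$ and contains $[1,\ell/2]$. Then
\[
\mu(E)\ge\frac\ell2\cdot\frac1{p\ell}\Bigl(1-\frac3p\Bigr)\ge\frac1{4p}.
\]
On $E$ the word $X_1^{\ell/2}$ has period $p$. Hence $R_n\le p$ on $E$ in each of the following cases:
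\begin{itemize}
\item $\ell=8p$ and $s=n=p$;
\item $\ell=8p$, $s=1$ and $p\le n<2p$;
\item $\ell=8p^2$, $s=n$ and $p\le n<2p$, because $(p+1)n\le\ell/2$ and so $Y_p=Y_0$.
\end{itemize}

Given $E$, the word $X_1^p$ is uniformly distributed. At most $2^{p/2}$ words $v$ of length $p$ have $\mu(v)>2^{-p/2}$. Thus $\mu(Y_0)\le\mu(X_1^p)\le2^{-p/2}$ with conditional probability at least $1/2$. In all three cases, we conclude that $Z_n\le p2^{-p/2}\le e^{-p/4}$ with probability at least $1/(8p)$. For every $L$,
\[
\EE(\log^-Z_n-L)^+\ge\frac{p/4-L}{8p}\longrightarrow\frac1{32}.
\]
So uniform integrability fails along every infinite set of these lengths. By Theorem~\ref{thm:univ}, the lower limit of $D_n$ along them is non-negative and cannot be zero.
\end{proof}

\section{Sources with finite excess entropy}

Suppose that $\I<\infty$. Let $\mu^-$ and $\mu^+$ be the laws of $X_{-\infty}^0$ and $X_1^\infty$, and let $\nu=\mu^-\otimes\mu^+$. Then $\mu$ has a density $f$ with respect to $\nu$, and $\int f\log f\,d\nu=\I$. This density will play the role that the mixing rate played above.

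\begin{lemma}\label{lem:transfer}
Let $V_n\ge0$ be measurable functions such that $\nu(V_n>y)\le Ce^{-y}$ for all $n$ and all $y\ge0$. Then $(V_n)$ is uniformly integrable under $\mu$.
\end{lemma}

\begin{proof}
We split according to whether $f\le e^{V_n/2}$ or not, and find
\[
\int_{V_n>L}V_nf\,d\nu\le\int_{V_n>L}V_ne^{V_n/2}\,d\nu+2\int_{f>e^{L/2}}f\log f\,d\nu.
\]
Both terms tend to zero as $L\to\infty$, uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
Let the source be totally ergodic with $\I<\infty$. By Theorem~\ref{thm:univ}, it is enough to check that it is $\alpha$-mixing and that $(\log^-Z_n)$ is uniformly integrable.

$\bullet$ The mixing property is classical (see \cite{bra}); we recall the argument. For a finite alphabet, the tail $\sigma$-algebras of the past and of the future coincide modulo $\mu$ \cite{rs}. A finite partition measurable for this $\sigma$-algebra is a function of the past and also of the future, so its entropy is at most $\I$. The tail therefore has an atom. The shifts of this atom are atoms of the same measure, so some $T^p$ fixes it. By total ergodicity the tail is trivial. The reverse martingale theorem, applied under $\mu^+$ for each fixed past, now shows that $\EE_\nu[f\mid X_{-\infty}^0,X_g^\infty]\to1$ in $L^1(\nu)$. This says that $\beta(g)\to0$.

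$\bullet$ For uniform integrability we look backwards and condition on the past, as Kontoyiannis does in \cite{kon}. Let $R_n'=\inf\{j\ge1\colon Y_{-j}=Y_0\}$. By stationarity $\mu(Y_0=w,\,R'_n\ge j)=\mu(\tau_w=j)$. Hence $Z'_n=\mu(Y_0)R'_n$ has the same law as $Z_n$.

Choose $c\in(0,1/4)$ with $|\A|^c\le e^{h/2}$, and let $P_n$ be the set of words of length $n$ having a period smaller than $cn$. It has at most $|\A|e^{hn/2}$ elements. Its total mass $\delta_n$ therefore tends to zero, by the Shannon--McMillan--Breiman theorem.

Let $w_j$ consist of the first $n$ letters of the periodic repetition of $X_{1-js}^0$. It is a function of the past, and $Y_{-j}=Y_0$ if and only if $Y_0=w_j$. If $Y_0\notin P_n$ then $sR'_n\ge cn$, so
\[
\nu(Y_0\notin P_n,\ Z'_n\le x)\le\sum_{j\ge cn/s}\EE\bigl[\mu(w_j)\one_{\{\mu(w_j)\le x/j\}}\bigr].
\]
There are at most $n/s$ terms with $js<n$, each at most $xs/(cn)$. For $js\ge n$ we have $w_j=Y_{-j}$, and these terms add up to at most $\sum_w\mu(w)^2\,x/\mu(w)=x$. The whole sum is thus at most $(1+1/c)x$. By Lemma~\ref{lem:transfer}, $\one_{\{Y_0\notin P_n\}}\log^-Z'_n$ is uniformly integrable.

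Since $\log^-Z_n'\le\log(1/\mu(Y_0))$, it remains to prove that
\begin{equation}\label{eq:per}
\sum_{w\in P_n}\mu(w)\log\frac1{\mu(w)}\to0.
\end{equation}
Write $w=w^-w^+$, where $w^-$ has length $\lfloor n/2\rfloor$. By the theorem of Fine and Wilf \cite{fw}, two sequences with periods $d$ and $d'$ which agree on $d+d'$ consecutive places are equal. So the maps $w\mapsto w^-$ and $w\mapsto w^+$ are injective on $P_n$. Let $B=X_{1-\lfloor n/2\rfloor}^{\lceil n/2\rceil}$, whose two halves are independent under $\nu$. Then
\[
\nu(B\in P_n,\ \mu(B^+)\le x)\le x\sum_{w\in P_n}\mu(w^-)\le x.
\]
Lemma~\ref{lem:transfer} and $\delta_n\to0$ give $\sum_{w\in P_n}\mu(w)\log(1/\mu(w^+))\to0$. Since $\sum_{w\in P_n}\mu(w^+)\le1$, Jensen's inequality gives
\[
\sum_{w\in P_n}\mu(w)\log\frac{\mu(w^+)}{\mu(w)}\le\delta_n\log\frac1{\delta_n}\to0.
\]
Adding these two estimates proves \eqref{eq:per}.

$\bullet$ For the converse let $s=n$, and take any source which is not totally ergodic. There exist $p\ge2$ and a measurable function $\Theta$ with values in $\ZZ/p\ZZ$ such that $\Theta\circ T=\Theta+1$. It is uniformly distributed. Being $T^p$-invariant, it is almost surely a function of $X_1^\infty$. So there are maps $\vartheta_n\colon\A^n\to\ZZ/p\ZZ$ with $\mu(\Theta\ne\vartheta_n(Y_0))\to0$. When $p$ divides $n$ we have $\Theta\circ T^{jn}=\Theta$ for all $j$, and a union bound gives
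\[
\mu\bigl(\tau_w\le t/\mu(w)\bigr)\le\frac1p+\frac t{\mu(w)}\,\mu\bigl(Y_0=w,\ \Theta\ne\vartheta_n(w)\bigr).
\]
Hence $F_n(t)\le1/p+o(1)$ along the multiples of $p$, for every $t$. By \eqref{eq:FZ}, $Z_n$ does not converge to the exponential law of mean one. By Theorem~\ref{thm:univ}, $D_n$ does not tend to zero.
\end{proof}

\end{document}
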